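\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ho}{\mathcal O}
\newcommand{\Pt}{P_{\triangle}}
\newcommand{\tG}{\tilde G}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\begin{document}
\title[Differential independence of prudent walks]{Families of prudent walks satisfy no algebraic ordinary or partial differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou counted two families of prudent self-avoiding walks, the 3-sided walks on the square lattice and an isotropic family on the triangular lattice. She proved that their length generating functions satisfy no linear differential equation with polynomial coefficients.

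We prove that they satisfy no algebraic differential equation at all. This remains true when any positive weight is attached to the size of the bounding box. Moreover, these two series, the length generating function of general prudent walks, and all their derivatives are algebraically independent.

We then let the weight of the box vary, and show that the three resulting bivariate series satisfy no algebraic partial differential equation, separately or jointly.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Families of prudent walks}
A walk on the square lattice is \emph{prudent} if none of its steps points towards an earlier vertex. Such a walk ends on the boundary of its \emph{box}, the smallest rectangle containing it. Pr\'ea~\cite{prea} sorted prudent walks by the number $k$ of sides of the box that the endpoint may use. The generating function is rational for $k=1$, and algebraic for $k=2$~\cite{duchi}.

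Bousquet-M\'elou~\cite{bm} solved the case $k=3$, as well as a model on the triangular lattice in which the box is a triangle. Her main results state that both series have infinitely many poles, and hence are not D-finite. For general prudent walks ($k=4$) she gave a functional equation, and Dethridge and Guttmann~\cite{dg} conjectured that the series is not D-finite either. Later work includes non-D-finiteness for 3-sided polygons~\cite{schw} and the scaling limit of the uniform prudent walk~\cite{pst}.

Poles say little about \emph{non-linear} equations, as the function $\tan t$ shows. Theta functions even have a natural boundary, and yet they satisfy algebraic differential equations, as well as the heat equation. The solution of the triangular model is a close relative of theta functions, so one could hope for equations of this kind. We show that there are none.

We use the three series of~\cite{bm}. In each of them $t$ marks the length. The variable $u$ marks the width of the box in $P_3(t;u)$ (3-sided walks), its half-perimeter in $P_4(t;u)$ (general walks), and its size in $\Pt(t;u)$ (triangular walks).

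\begin{Theorem}\label{th:ode}
The series $P_3(t;1)$, $\Pt(t;1)$, $P_4(t;1)$ and all their derivatives are algebraically independent over $\C(t)$. Moreover, for every real $u>0$, neither $P_3(t;u)$ nor $\Pt(t;u)$ satisfies an algebraic differential equation in $t$.
\end{Theorem}

\begin{Theorem}\label{th:pde}
The series $\partial_t^i\partial_u^jP(t;u)$, for $i,j\ge0$ and $P\in\{P_3,\Pt,P_4\}$, are algebraically independent over $\C(t,u)$.
\end{Theorem}

Theorem~\ref{th:ode} strengthens the non-D-finiteness statements of~\cite[Props.~8 and~11]{bm}, and contains the statement conjectured in~\cite{dg}. Theorem~\ref{th:pde} is not a consequence of it: a series may satisfy a partial differential equation while its specialisations satisfy no ordinary one.

\subsection{Contents}
Section~\ref{sec:eq} collects functional equations, and Section~\ref{sec:obs} gives two obstructions to the existence of a differential equation. Sections~\ref{sec:tri} to~\ref{sec:four} treat the three families. Each family has singularities that the others lack, and this yields the joint statements.

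Most of our arguments linearise a hypothetical equation, an idea that goes back at least to Hurwitz~\cite{hur}. The closest work is that of Wang and Zhong~\cite{wz} on pattern-avoiding permutations. They test the linearised equation against exponentially small jumps and residues, and Lemma~\ref{lem:res} below is a variant of their residue argument. They also write a difference of two branches as a product, building on work of Zinn-Justin, and they describe an argument of Nistal based on a smooth boundary arc. Both features appear in Section~\ref{sec:tri}. Lemma~\ref{lem:new} is a non-linear counterpart of the pole counting used by Rechnitzer~\cite{rech}. Decompositions of prudent walks into excursions in strips are used in~\cite{bfv,pst}.

\subsection{Differential equations}
A function $f$ of one or two variables is \emph{D-algebraic} over a ring if $Q[f]=0$ for some non-zero polynomial $Q$ in $f$ and its derivatives, with coefficients in that ring. Otherwise it is \emph{D-transcendental}. By default, the coefficients are polynomials in the variables. Equations persist under analytic continuation. D-algebraic functions form a field, which is closed under logarithms and algebraic changes of variables (see~\cite[Ch.~II]{kol}).

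We always choose $Q$ of minimal total degree in $f$ and its derivatives. Then no non-zero partial derivative of $Q$ vanishes at $f$. In one variable, we denote by $d$ the order of $Q$ and by $S=\partial Q/\partial f^{(d)}$ its \emph{separant}, so that $S[f]\not\equiv0$. The letter $C$ denotes constants that may change from line to line.

\section{Functional equations}\label{sec:eq}

\subsection{The series $U$}
Let $U\equiv U(w)\equiv U(t;w)$ be the power series in $t$ defined by
\begin{equation}\label{U}
U+1/U=t+1/t-(1-t^2)w.
\end{equation}
We set $q=U(1)$ and
$$
\beta(w)=\frac Ut-1=\sum_{j\ge1}\beta_jw^j,\qquad \gamma(w)=\frac{U(U-t)}{1-tU},\qquad w_c(r)=\frac{1-r}{r(1+r)}.
$$
The series $U,\beta,\gamma$ have non-negative coefficients~\cite[proof of Prop.~8]{bm}. Also $\beta_1=t$, $\beta_j=O(t^j)$ and $U(-t;-w)=-U(t;w)$. For $0<r<1$, the radius of convergence of $U(r;\cdot)$ is $w_c(r)$, and at that point $U=\gamma=1$ and $\beta=(1-r)/r$. Hence
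\begin{equation}\label{bounds}
|U|<1,\quad|\gamma|<1,\quad|\beta|<\frac{1-|t|}{|t|}\qquad\hbox{for }|w|<w_c(|t|).
\end{equation}
More generally, $U$ is the holomorphic root of~\eqref{U} of modulus less than $1$ as long as the right-hand side avoids $[-2,2]$. We call $w$ \emph{regular} if this holds and $|\gamma(w)|<1$. The last condition is automatic for real $t\in(-1,1)$.

For $t=-r\in(-1,0)$, every $w>-w_c(r)$ is regular. Moreover $|q|+1/|q|=1/r+1+r-r^2$. Thus $-r<q<0$, and $|q|$ increases from $0$ to $1$ with positive derivative.

\subsection{General prudent walks}
Let $T(u,v,w)$ count prudent walks ending on the top of their box, by the distances to the two top corners and by the height. Put $G(u,w)=twT(u,tu,w)$. By~\cite[Lemma~3]{bm},
\begin{multline}\label{T}
\Big(1-\frac{tuvw(1-t^2)}{(u-tv)(v-tu)}\Big)T(u,v,w)\\=1+G(w,u)+G(w,v)-\frac{tv\,G(v,w)}{u-tv}-\frac{tu\,G(u,w)}{v-tu},
\end{multline}
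and $P_4=1+4T(u,u,u)-4T(0,u,u)$. Specialising~\eqref{T} gives
\begin{equation}\label{P4}
P_4(t;u)=1+4t\,\frac{u(1+t)+2(u+tu-1)G(u,u)}{1-t-tu-t^2u}.
\end{equation}
The kernel of~\eqref{T} vanishes at $(u,v)=(x,x')$, where $x'=xU(w)$. Thus
\begin{equation}\label{ker}
G(x,w)+\gamma(w)G(x',w)=\beta(w)\big(1+G(w,x)+G(w,x')\big).
\end{equation}
Define $E(x,w)=G(x,w)-\beta(w)G(w,x)$ and
$$
\Delta(x,w)=1-\beta(x)\beta(w),\qquad B(x,w)=\frac{\beta(w)(1-\gamma(w))}{\Delta(x,w)},
$$
and let $A(x,w)=\beta(x)B(x,w)-\gamma(w)$. Then
\begin{equation}\label{E1}
\Delta(x,w)G(x,w)=E(x,w)+\beta(w)E(w,x),
\end{equation}
and~\eqref{ker} takes successively the forms
\begin{align}
E(x,w)&=\beta(w)+\beta(w)G(w,x')-\gamma(w)G(x',w)\label{E2}\\
&=\beta(w)+\beta(w)(1-\gamma(w))G(w,x')-\gamma(w)E(x',w)\label{E3}\\
&=\beta(w)+A(x',w)E(x',w)+B(x',w)E(w,x').\label{E4}
\end{align}

\begin{Lemma}\label{lem:mero}
The series $G(x,w)$ and $E(x,w)$ extend meromorphically to
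$$\D=\{(t,x,w):|t|<1,\ |x|,|w|<w_c(|t|)\}.$$
They are holomorphic at the points of $\D$ where $xw=0$ or $|t|>1/2$.
\end{Lemma}
\begin{proof}
Consider the binary tree in which a node labelled $(x,w)$ has children $(x',w)$ and $(w,x')$, attached by edges of weights $A(x',w)$ and $B(x',w)$. These weights are $O(t)$. Iterating~\eqref{E4} writes $E$ as a sum over the nodes. A node with second label $w$ contributes $\beta(w)$ times the product of the weights on its path to the root.

On a compact subset of $\D$, we have $|U|,|\gamma|\le\varrho<1$ at all labels. Hence $|xw|\le C\varrho^n$ at depth $n$. As $\beta(w)=O(w)$, beyond some depth we have $|\Delta|\ge1/2$ and
$$
|A(x',w)|\,|w|^{1/2}+|B(x',w)|\,|x'|^{1/2}\le\big(\varrho+C|x'w|^{1/2}\big)|w|^{1/2}\le\varrho'|w|^{1/2},
$$
with $\varrho'<1$. So the sums over the subtrees rooted at that depth converge uniformly. Poles can only come from finitely many denominators $\Delta$. These equal $1$ if $txw=0$, and do not vanish for $|t|>1/2$, by~\eqref{bounds}.
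\end{proof}

To leave $\D$, we iterate~\eqref{E4} along one branch of the tree. With $U=U(w)$,
\begin{equation}\label{run}
E(x,w)=\sum_{k\ge1}\Big(\prod_{i=1}^{k-1}A(xU^i,w)\Big)\big(\beta(w)+B(xU^k,w)E(w,xU^k)\big).
\end{equation}
If $w$ is regular, then $A(xU^i,w)\to-\gamma(w)$. The series thus converges to a meromorphic function, provided $E(w,\cdot)$ is meromorphic at the points $xU^k$ and holomorphic at $0$.

Now set $x_k=uU(u)^k$ and $w_k=uU(x_k)$ for $k\ge1$. Combining~\eqref{E1}, \eqref{E3} and~\eqref{run} gives
\begin{equation}\label{sum}
(1-\beta(u))\,G(u,u)=K_0+\sum_{k\ge1}K_k\,G(x_k,w_k),
\end{equation}
where, with $a_k=\prod_{i=1}^{k-1}A(x_i,u)$,
\begin{align*}
K_k&=a_kB(x_k,u)\beta(x_k)(1-\gamma(x_k))\qquad(k\ge1),\\
K_0&=\sum_{k\ge1}a_k\Big(\beta(u)+B(x_k,u)\big(\beta(x_k)-\gamma(x_k)E(w_k,x_k)\big)\Big).
\end{align*}

\subsection{Walks in a strip}
Let $M_n=(t^{1+|i-j|})_{0\le i,j\le n}$, and let $e_0,\dots,e_n$ be the standard basis. For $n\ge1$, put
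$$
L_n(w)=\sum_{k\ge1}L_{n,k}w^k,\qquad L_{n,k}=e_0^{\top}M_n^k(e_0+e_n)=\tfrac12(e_0+e_n)^{\top}M_n^k(e_0+e_n).
$$
Denote by $G_n(w)$, $\tG_n(w)$ and $E_n(w)$ the coefficients of $x^n$ in $G(x,w)$, $G(w,x)$ and $E(w,x)$, respectively.

\begin{Lemma}\label{lem:strip}
We have $G_0=tw/(1-tw)$ and, for $n\ge1$,
\begin{equation}\label{rec}
G_n=L_n\tG_n,\qquad\tG_n=E_n+\sum_{j=1}^n\beta_jG_{n-j},\qquad L_n=\beta\,\frac{1+U^n}{1+\gamma U^n}.
\end{equation}
Assume moreover that $t\in(-1,1)$ is non-zero, with sign $\varepsilon$.
\begin{enumerate}
\item[(i)] The number $\varepsilon^kL_{n,k}$ is the $k$th moment of a probability measure on $(0,\infty)$. All poles of $L_n$ are real, with $\varepsilon w>w_c(|t|)$.
\item[(ii)] As $\varepsilon w$ increases from $w_c(|t|)$, we may write $U=\varepsilon e^{i\varphi}$ and $\gamma=e^{i\psi}$, where $\varphi$ and $\psi$ increase from $0$. The function $L_n$ has no pole while $n\varphi+\psi<\pi$. If $t>0$, it has a pole when $n\varphi+\psi=\pi$.
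\end{enumerate}
\end{Lemma}
\begin{proof}
Let $T^{[n]}$ be the vector of the coefficients of $u^{n-j}v^j$ in $T$. Equation~\eqref{T} expresses that $T^{[0]}=1+twT^{[0]}$ and $T^{[n]}=\tG_n(e_0+e_n)+wM_nT^{[n]}$ for $n\ge1$. Since $G_n=we_0^\top M_nT^{[n]}$, we obtain $G_0$ and the first identity. The second one is the definition of $E$. The third follows by extracting the coefficient of $x^n$ in~\eqref{ker}, as $\tG_n\ne0$.

The matrix $\varepsilon M_n$ is positive definite, because its symbol is a multiple of the Poisson kernel. Its row sums of absolute values are less than $1/w_c(|t|)$. This gives (i). Finally, $\gamma$ is a Blaschke product in $U$, and (ii) is read off~\eqref{rec}.
\end{proof}

\section{Two obstructions to differential equations}\label{sec:obs}

Let $\Ho(\Omega)$ be the ring of holomorphic functions on a domain $\Omega\subset\C$. Consider a formal Laurent series $f=\sum_nf_n(x)y^n$ whose coefficients are meromorphic in $\Omega$. A pole of $f_n$ is \emph{new} if it is not a pole of any $f_m$ with $m<n$.

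\begin{Lemma}\label{lem:new}
Assume that $f$ is D-algebraic over $\Ho(\Omega)((y))$. Then there is a non-zero polynomial $H(x,n)$ in $n$, with coefficients meromorphic in $x$, such that for large $n$ every new pole $\xi$ of $f_n$ satisfies $H(\xi,n)=0$. In particular, outside a discrete set, every point has a neighbourhood free of new poles for all large $n$. If $f$ and the coefficients of its equation lie in $\C(x)((y))$, then $H$ is rational.
\end{Lemma}
\begin{proof}
Write $Q$ in terms of the derivatives $\partial_x^i(y\partial_y)^jf$, and let $Q_{ij}$ be the corresponding partial derivatives of $Q$. Let $e$ be the least valuation in $y$ of the series $Q_{ij}[f]$, and let $h_{ij}(x)=[y^e]Q_{ij}[f]$. For large $n$, Taylor's formula at $F=\sum_{m<n}f_my^m$ gives
$$
0=[y^{n+e}]\,Q[F]+\sum_{i,j}h_{ij}(x)\,n^jf_n^{(i)}(x).
$$
The first term and the $h_{ij}$ only involve $f_m$ for $m<n$, so they are holomorphic at a new pole $\xi$ of $f_n$. Let $i$ be maximal such that some $h_{ij}$ is non-zero, and put $H=\sum_jh_{ij}n^j$. If $H(\xi,n)\ne0$, the right-hand side has a pole at $\xi$, which is absurd. The discrete set consists of the poles of the coefficients of $H$ and the zeroes of its leading coefficient.
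\end{proof}

The second obstruction concerns poles with exponentially small residues. Fix $\delta=10^{-3}$. For each large even $n$, let $z_n$ be purely imaginary with $|z_n|=n/\pi+O(1)$, and let $D_n=\{|z-z_n|\le1/4\}$.

\begin{Lemma}\label{lem:res}
Let $f_0,f_1,\dots$ be meromorphic for $R\le|z|\le\infty$, and let $F_N=\sum_{m\le N}f_m$. Assume the following, for some $\lambda>0$.
\begin{enumerate}
\item[(a)] We have $|f_m(z)|\le Ce^{-\lambda m}$ in each of three cases: $|\Re z|\ge\delta$; or $m\le2|z|$; or $z\in\partial D_n$ and $m\le3n/2$.
\item[(b)] In $D_n$, the function $f_m$ is holomorphic for $m<n$. For $n\le m\le3n/2$, its only possible singularity in $D_n$ is a simple pole at $z_n$.
\item[(c)] The residue $r_n$ of $F_{3n/2}$ at $z_n$ satisfies $|r_n|\ge e^{-1.1\lambda n}$.
\end{enumerate}
Then no non-zero differential polynomial with coefficients holomorphic at $\infty$ vanishes at $f=\sum_mf_m$ on both sides $\Re z>\delta$ and $\Re z<-\delta$.
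\end{Lemma}
\begin{proof}
Let $Q$ be such a polynomial of minimal degree, and enlarge $R$ so that its coefficients are holomorphic for $|z|\ge R$. Then $S[f]$ is non-zero on at least one side.

\step{The separant is not small.} We follow the uniqueness argument for Borel sums~\cite{sokal}. Let $g_0=S[F_0]$ and $g_m=S[F_m]-S[F_{m-1}]$. By (a) and Cauchy's estimates, $|g_m(z)|\le Ce^{-\lambda m}$ whenever $|z|\ge R+1$ and either $|\Re z|\ge2\delta$ or $|z|\ge m$. Put $R_m=m+R+1$. Then $g_m=\sum_ig_{m,i}z^{-i}$ near $\infty$, with $|g_{m,i}|\le Ce^{-\lambda m}R_m^i$. At all the above points $z$, and for all $j\ge0$,
\begin{equation}\label{gev}
\Big|g_m(z)-\sum_{i<j}g_{m,i}z^{-i}\Big|\le Ce^{-\lambda m}\big(2R_m/|z|\big)^j.
\end{equation}
To see this, bound the tail of the series if $|z|\ge2R_m$, and each term on the left otherwise.

Let $\alpha_i=\sum_mg_{m,i}$. If all $\alpha_i$ vanish, summing~\eqref{gev} gives $|S[f]|\le C^{j+1}j!\,|z|^{-j}$ for every $j$ in both half-planes $|\Re z|\ge R+1$. Thus $S[f]$ decays exponentially in $|z|$ there. By the Phragm\'en--Lindel\"of principle it vanishes on both sides, a contradiction. Hence there is a least $K$ with $\alpha_K\ne0$. Summing~\eqref{gev} over $m\le N:=\lfloor|z_n|\rfloor$, with $j=K+1$, gives
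$$S[F_N](z_n)\sim\alpha_Kz_n^{-K}.$$

\step{Linearisation at $z_n$.} Write $F_{3n/2}=h+r_n/(z-z_n)$. By (a), (b) and the maximum principle, $r_n=O(e^{-\lambda n})$, and in $D_n$ the function $h$ is bounded and $h-F_N=O(e^{-\lambda N})$. Hence $S[h](z_n)\sim\alpha_Kz_n^{-K}$. The function
$$
\Xi(z)=(z-z_n)^{d+1}\Big(Q[h]+r_n\sum_{i=0}^d\frac{\partial Q}{\partial f^{(i)}}[h]\,\frac{(-1)^ii!}{(z-z_n)^{i+1}}\Big)
$$
is holomorphic in $D_n$. On the circle $|z-z_n|=1/8$ it is bounded, and equals $(z-z_n)^{d+1}Q[F_{3n/2}]+O(r_n^2)$. More than $98\%$ of this circle lies in $|\Re z|\ge2\delta$. There $Q[f]=0$, so that $\Xi=O(e^{-1.5\lambda n})$. Since $\log|\Xi|$ is subharmonic, $\Xi(z_n)=O(e^{-1.4\lambda n})$. But $|\Xi(z_n)|=d!\,|r_n\,S[h](z_n)|$, and this contradicts (c).
\end{proof}

\section{Nature of the series of triangular prudent walks}\label{sec:tri}

We write $(x;p)_k=\prod_{i=0}^{k-1}(1-xp^i)$ and $\theta(x;p)=(x;p)_\infty(p/x;p)_\infty$. Let $s=1-2t^2$ and
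$$
W(y)=y\sum_{k\ge0}\frac{t^{\binom{k+1}2}(sy)^k\,(t^2y/s;t)_k}{(sy;t)_{k+1}}.
$$
This function is meromorphic for $|t|<1$ and $y\in\C$. Proposition~10 of~\cite{bm} reads
\begin{equation}\label{Ptri}
\Pt(t;u)=1+\frac{6(1+t)\big(tu+t(1-t)(2u(1+t)-1)W(Y)\big)}{1-t-2tu(1+t)},
\end{equation}
where $Y=tu+O(t^2)$ satisfies
\begin{equation}\label{Y}
(1-t)Y=tu(1+Y)(1+tY).
\end{equation}
The other root of~\eqref{Y} is $1/(tY)$. The difference between the two corresponding values of $W$ factors.

\begin{Lemma}\label{lem:prod}
We have $W(y)-W(1/(ty))=\Theta\,\Pi$, where
$$
\Theta=y\,(t^2;t^2)_\infty\frac{\theta(s^2;t^2)\,\theta(t^3y^2;t^2)}{\theta(s/(ty);t)},\qquad\Pi=\frac{(t^2y/s;t)_\infty}{(sy;t)_\infty\,(t^2/s^2;t^2)_\infty}.
$$
\end{Lemma}
\begin{proof}
It suffices to take a generic $t\in(0,1/2)$. Shifting the summation index gives
$$(1/y-s)W(y)+(t^2y-s)W(ty)=1.$$
Replacing $y$ by $1/(t^2y)$ shows that $W(1/(ty))$ satisfies the same equation. Hence the function
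$$N(y)=\big(W(y)-W(1/(ty))\big)(sy;t)_\infty(s/(ty);t)_\infty,$$
which is holomorphic in $\C^*$, satisfies $N(ty)=-N(y)/(ty)^2$ and $N(1/(ty))=-N(y)$. For its Laurent coefficients, this means $c_{j+2}=-t^{j+2}c_j$ and $c_0=0$. By Jacobi's triple product,
$$N(y)=c_1\sum_{j\in\mathbb Z}(-1)^jt^{j^2+2j}y^{2j+1}=c_1\,y\,(t^2;t^2)_\infty\,\theta(t^3y^2;t^2).$$
We evaluate $N(1/s)$ from its definition, using Lebesgue's identity~\cite[Cor.~2.7]{andrews}
$$\sum_{k\ge0}t^{\binom{k+1}2}\frac{(a;t)_k}{(t;t)_k}=(-t;t)_\infty(at;t^2)_\infty.$$
This gives $sN(1/s)=(t^2;t^2)_\infty(t^3/s^2;t^2)_\infty(s^2/t;t)_\infty$. Hence $c_1=(s^2;t^2)_\infty$, and the lemma follows.
\end{proof}

Classically, all partial derivatives of $\theta(x;p)$ and $(p;p)_\infty$ lie in a field of finite transcendence degree over $\C$. This follows from the heat equation, the Weierstrass equation and Ramanujan's equations for the Eisenstein series. Thus $\Theta$ is D-algebraic, and remains so when $y$ is replaced by an algebraic function of $t$. The obstruction lies in
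\begin{equation}\label{lam}
\log\Pi=\sum_{n\ge1}\frac1n\left(\frac{(sy)^n-(t^2y/s)^n}{1-t^n}+\frac{(t/s)^{2n}}{1-t^{2n}}\right).
\end{equation}
Note that $|s|>1$ on the unit circle, except at $t=\pm1$.

\begin{Proposition}[{\bf Triangular walks}]\label{prop:tri}
{\rm(i)} For each $u>0$, the series $\Pt(t;u)$ is D-transcendental in $t$. {\rm(ii)} The bivariate series $\Pt(t;u)$ is D-transcendental.
\end{Proposition}
\begin{proof}
(i) Assume the contrary. The discriminant $(1-t-tu-t^2u)^2-4t^3u^2$ of~\eqref{Y} has a simple zero in $(0,1)$. Turning around it, we see that $W(Y)$ and $W(1/(tY))$ are both D-algebraic. The theta factors of $\Theta$ do not vanish identically at $y=Y$, since $Y$ is irrational and $t^3Y^2$ has odd valuation. Hence $f(t)=\log\Pi|_{y=Y}$ is D-algebraic, for either root $Y$.

At $t=-1$ the roots are $(1\pm\sqrt{1+u^2})/u$. We take the one of modulus less than $1$. On a small closed arc $I$ of the unit circle, close to $-1$, we then have $|sY|<1/|s|<1$. So~\eqref{lam} converges inside the disk near $I$.

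\step{The function $f$ is unbounded near each point of $I$.} Let $\zeta\in I$ be a root of unity of even order $N$. By dominated convergence, as $t\to\zeta$ radially,
$$
(1-t/\zeta)f(t)\to\sum_{N|n}\frac{(sY)^n-(\zeta^2Y/s)^n}{n^2}+\sum_{N|2n}\frac{(\zeta/s)^{2n}}{2n^2}=\frac{2+o(1)}{N^2s^N}.
$$
This limit is non-zero for large $N$, and such points $\zeta$ are dense in $I$.

\step{Boundary values.} For almost every $\xi\in I$ we have $|1-\xi^n|\ge c/n^2$ for all $n$, with $c=c(\xi)>0$. The same bound, with another constant, holds for $t$ in a non-tangential approach region at $\xi$. Indeed, it is immediate if $n|t-\xi|\le c/(2n^2)$, and otherwise it follows from $|1-t^n|\ge1-|t|^n$. Differentiating~\eqref{lam} term by term, we see that all derivatives of $f$ have finite non-tangential limits at $\xi$.

By Privalov's theorem~\cite[Ch.~III]{koosis}, a non-zero holomorphic function cannot have non-tangential limit $0$ on a set of positive measure. So we can choose $\xi$ such that $S[f]$ has a non-zero limit at $\xi$. Near the limiting values, the implicit function theorem turns $Q[f]=0$ into $f^{(d)}=\Phi(t,f,\dots,f^{(d-1)})$ with $\Phi$ holomorphic. By Cauchy's existence theorem, $f$ extends to disks of a fixed radius centred at points $t$ that tend radially to $\xi$. Thus $f$ is holomorphic at $\xi$, a contradiction.

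\medskip
(ii) Suppose that $\Pt(t;u)$ is D-algebraic. Taking $(t,Y)$ as new variables, we find that $W(y)$ is D-algebraic in $(t,y)$. The same then holds for $W(1/(ty))$ and $\log\Pi$. We may drop the terms of~\eqref{lam} that do not depend on $y$, since they are annihilated by $\partial_y$. In the remaining series, for $n\ge3$, every primitive $n$th root of unity is a new pole of the coefficient of $y^n$. For large prime $n$ these poles meet any given arc, which contradicts Lemma~\ref{lem:new}.
\end{proof}

\section{Nature of the series of 3-sided prudent walks}\label{sec:three}

\begin{Proposition}[{\bf 3-sided walks}]\label{prop:three}
{\rm(i)} For each $u>0$, the series $P_3(t;u)$ is D-transcendental over the field of functions meromorphic near the segment $(-1,0]$. {\rm(ii)} The bivariate series $P_3(t;u)$ is D-transcendental over $\C[t][[u]]$.
\end{Proposition}
\begin{proof}
In this proof, $T$ and $R$ are the series of~\cite[Lemma~2]{bm}, which count 3-sided walks ending on the top and on the right edge of their box.

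(i) Put $U_k=U(uq^k)$, $T_k=T(uq^k,tuq^k)$ and
$$a=\frac t{1-tq},\qquad b=\frac{tq}{q-t},\qquad\chi(V)=\frac{V-t}{t(1-tV)}.$$
The proof of~\cite[Prop.~7]{bm} establishes
$$(b-U_{k-1})T_{k-1}=1+\chi(U_{k-1})+\chi(U_k)-(a-U_k)T_k.$$
It also writes $P_3$ as an affine function of $T_0$, with coefficients rational in $t$ and $U_0$. The coefficient of $T_0$ is
$$\frac{2t^2}{1-2t-t^2}\Big(U_0-\frac{(1-U_0)(1+t)(1-u)}{1-t-tu-t^2u}\Big)\ne0.$$
Let $Z_k=(b-U_k)T_k-\chi(U_k)$. Since $q$ and $U_0$ are holomorphic near $(-1,0]$, it suffices to prove the statement for $Z_0$. We have
\begin{equation}\label{Z}
Z_{k-1}=\mu(U_k)+\nu(U_k)Z_k,\quad\mu(V)=1+\frac{(b-a)\chi(V)}{b-V},\quad\nu(V)=-\frac{a-V}{b-V}.
\end{equation}
Hence $Z_k=\sum_{j>k}\mu(U_j)\prod_{k<i<j}\nu(U_i)$. As $j\to\infty$, we have $U_j-t\sim t^2uq^j$ and $\nu(U_j)=-\gamma(1)+O(q^j)$.

\step{Infinitely many branches.} Let $t=-r$ and let $k$ be odd. The equation $u|q|^k=w_c(r)$ has a unique solution $r_k\in(0,1)$. It is simple, and increases to $1$ with $k$. Thus $-r_k$ is a square root branch point of $U_k$. For large $k$, it is not a branch point of any other $U_j$: the right-hand side of~\eqref{U} at $w=uq^j$ equals $-2$ only for $j=k$, and is less than $2$.

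For $j>k$ we have $|uq^j|<w_c(|t|)$ near $[-r_k,0]$. Since $|\gamma(1)|<1$, the series $Z_k$ is meromorphic near this segment. Follow the segment from $0$, with small detours around the branch points of $U_1,\dots,U_{k-1}$, then turn around $-r_k$ and return along the same path. This replaces $U_k$ by $1/U_k$ and fixes $U_1,\dots,U_{k-1}$ and $Z_k$. By~\eqref{Z}, the resulting branch $Z^{[k]}$ of $Z_0$ satisfies
$$
Z^{[k]}-Z_0=\Big(\mu(1/U_k)-\mu(U_k)+\big(\nu(1/U_k)-\nu(U_k)\big)Z_k\Big)\prod_{i=1}^{k-1}\nu(U_i).
$$

\step{The branches converge to $Z_0$.} No factor $\nu(U_i)$ is identically zero. Indeed, $U(w)=a$ forces $w=q-t^3q^2/((1-t^2)(1-tq))$, which is not of the form $uq^i$. We work in a small disk centred at a generic negative point close to $0$. There the product is equivalent to $(-\gamma(1))^k$ times a non-vanishing holomorphic function. All terms in the bracket are bounded, except for
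$$\mu(1/U_k)\sim\frac{(b-a)(1-t^2)}{(b-1/t)\,t^3u}\,q^{-k}.$$
Hence $Z^{[k]}-Z_0=\Lambda^k(c+o(1))$ uniformly in the disk. Here $c$ is holomorphic and does not vanish, and $\Lambda=-\gamma(1)/q=-t^2+O(t^3)$.

Suppose that $Q[Z_0]=0$. The coefficients of $Q$ are unchanged along our loops, so $Q[Z^{[k]}]=0$ too. The $i$th derivative of $Z^{[k]}-Z_0$ is $k^i\Lambda^k(c(\Lambda'/\Lambda)^i+o(1))$. Taylor's formula gives
$$0=k^d\Lambda^k\big(c\,(\Lambda'/\Lambda)^dS[Z_0]+o(1)\big).$$
Thus $S[Z_0]=0$, a contradiction.

\medskip
(ii) Let $p_n(t)=[u^n]P_3$. Let $T^{[n]}$ be the vector of the coefficients $T_{i,n-i}$ of $T$, and let $R_n(x)=[w^n]R(x,w)$. For $n\ge1$, the equations of~\cite[Lemma~2]{bm} read
\begin{align*}
T^{[n]}&=M_nT^{[n]}+tR_{n-1}(t)(e_0+e_n),\\
R_n(x)&=\frac{t^2x}{1-tx}R_{n-1}(x)+t\,\frac{xR_{n-1}(x)-tR_{n-1}(t)}{x-t}+\sum_it^{i+1}T_{i,n-i},
\end{align*}
with $T_{0,0}=1/(1-t)$ and $R_0(x)=1/(1-tx)+tT_{0,0}$. Moreover $p_n$ is a linear combination of $R_n(1)$ and the $T_{i,n-i}$. So $p_n$ is rational, and its denominator is a product of factors $1\pm t$ and $\det(I-M_m)$ with $m\le n$.

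Let $t_n>0$ be the point where $M_n$ has spectral radius $1$. By the Perron--Frobenius theorem, $t_n$ decreases strictly, $p_n$ is holomorphic for $|t|<t_n$, and $T^{[n]}$ diverges at $t_n$. As $p_n$ dominates the entries of $T^{[n]}$ coefficientwise, $t_n$ is a new pole of $p_n$. If $P_3$ were D-algebraic over $\C[t][[u]]$, Lemma~\ref{lem:new} would give a non-zero polynomial $H$ with $H(t_n,n)=0$ for all large $n$.

At $t=t_n$, the smallest pole of $L_n$ is $w=1$. By Lemma~\ref{lem:strip}(ii), we can write $q=e^{i\varphi}$ and $\gamma(1)=e^{i\psi}$ with $n\varphi+\psi=\pi$. Thus $q\to1$, so that $t_n\to t_c=\sqrt2-1$, and
$$n=J(t_n),\qquad\hbox{where}\quad J(t)=\frac{i\pi-\log\gamma(1)}{\log q}.$$
Near $t_c$, the function $J$ is meromorphic in $\sqrt{t_c-t}$. Hence $H(t,J(t))\equiv0$, and $J$ is algebraic. Continue it along $(0,t_c)$, where $0<q<1$. As $t\to0$, we have $q\sim t$ and $\gamma(1)\sim t^3$, so $J+3\sim i\pi/\log t$. No algebraic function behaves in this way.
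\end{proof}

\section{Nature of the series of general prudent walks}\label{sec:four}

\subsection{The length generating function}
Take $u=1$ and $t=-r<0$. Then $x_k=q^k$ and $w_1=U(q)=-U(r;|q|)$. As long as $|w_1|\le w_c(r)$, we have $|q|<r<|w_1|$, and $|w_1|$ is analytic in $r$ with positive derivative. Since $w_c$ decreases to $0$, there is a first value $r_*<1$ at which $|w_1|=w_c(r)$. We put $\tau=-r_*$.

At $r=1/2$ we have $|q|+1/|q|=13/4$, so $|q|<2/5$. Then $|w_1|+1/|w_1|=5/2-3|q|/4>13/6$, so $|w_1|<2/3=w_c(1/2)$. Therefore $r_*>1/2$, and
\begin{equation}\label{num}
b_*:=\frac{1-r_*}{r_*}<1,\qquad\beta(r_*;|q(\tau)|)=\frac{w_c(r_*)}{r_*}-1<\frac13.
\end{equation}

\begin{Proposition}[{\bf General walks, by length}]\label{prop:four}
The series $P_4(t;1)$ is D-transcendental over the field of functions meromorphic near $[\tau,0]$.
\end{Proposition}
\begin{proof}
We isolate one term of~\eqref{sum} and apply Lemma~\ref{lem:res} to it.

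\step{Reduction to $G(q,w_1)$.} For $t\in[\tau,0]$, all points $(t,x_k,w_k)$ lie in $\D$, except when $k=1$ and $t=\tau$. They tend to $(t,0,t)\in\D$, and the point $1$ is regular.

Fix $\varrho$ with $|q(\tau)|<\varrho<w_c(r_*)$. By~\eqref{E2} and Lemma~\ref{lem:mero}, the function $E(w,x)$ is holomorphic and bounded for $t$ near $\tau$, $|x|\le\varrho$ and $|w|$ at most slightly larger than $w_c(r_*)$. Hence~\eqref{P4} and~\eqref{sum} continue $P_4(t;1)$ along $(\tau,0]$, in the form $R_0+R_1G(q,w_1)$. Here $R_0$ and $R_1\ne0$ are meromorphic near $[\tau,0]$.

For $t>\tau$ close to $\tau$, we have $G(q,w_1)=\sum_mf_m$ with $f_m=q^mG_m(w_1)$. By~\eqref{rec}, all $f_m$ are meromorphic in a fixed neighbourhood of $\tau$.

\step{A local coordinate.} Define $z$ by $U(w_1)=-e^{-1/z}$, that is,
$$2\cosh(1/z)=2+(1-r^2)\big(w_c(r)-|w_1|\big),$$
where $r=-t$ and $|w_1|$ stands for $-w_1$. The right-hand side has non-zero derivative at $\tau$. Thus $t$ is an even holomorphic function of $z$ near $\infty$. It is real on both axes, and larger than $\tau$ for real $z$. An equation for $P_4(t;1)$ would give an equation for $\sum f_m$ of the type excluded by Lemma~\ref{lem:res}. It remains to check the assumptions of this lemma.

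Replacing $U$ by $1/U$ changes $\gamma$ into $1/\gamma$. Hence $\gamma(w_1)=e^{-\kappa/z}$, where $\kappa=\kappa(z)$ is even, holomorphic at $\infty$ and real on both axes. Differentiation gives $\kappa(\infty)=\kappa_0:=2/(1-r_*)$. Also $\beta(w_1)\to b_*$. We write $L_m$ for $L_m(w_1)$. By~\eqref{rec},
\begin{equation}\label{Lz}
L_m=\beta(w_1)\Big(1+\frac{e^{\kappa/z}-1}{1+(-1)^me^{(m+\kappa)/z}}\Big).
\end{equation}
For large even $n$, let $z_n$ be the purely imaginary solution of $i\pi z=n+\kappa(z)$ near $n/(i\pi)$.

\step{Assumptions (a) and (b).} Let $d_j$ be the minimum of $|j+\kappa-i\pi\ell z|$ over all integers $\ell\not\equiv j\bmod2$. By~\eqref{Lz}, as $z\to\infty$,
$$|L_j|\le b_*+o(1)+C/d_j$$
uniformly in $j$. So $|L_j|\le1$ unless $d_j$ is less than some constant. We claim that, in each case of (a), this happens for a bounded number of indices $j\le m$, and that $d_j$ stays away from $0$. The claim is clear for the contribution of $\ell=0$. Let $\ell\ne0$.
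\begin{itemize}
\item[--] If $|\Re z|\ge\delta$, the imaginary part of $j+\kappa-i\pi\ell z$ has modulus at least $\pi|\ell|\delta-o(1)$. So boundedly many $\ell$ matter, and boundedly many $j$ for each of them.
\item[--] If $j\le2|z|$, the modulus is at least $(\pi-2)|z|-O(1)$.
\item[--] If $z\in D_n$ and $j\le3n/2$, only $\ell=1$ matters. Then $j$ is even and the modulus is $|j-n-i\pi(z-z_n)|+o(1)$. It exceeds $1$ if $j\ne n$, and tends to $\pi/4$ if $j=n$ and $z\in\partial D_n$.
\end{itemize}
Thus $\Lambda_m:=\prod_{j\le m}\max(1,|L_j|)$ is bounded in all three cases. Near $\tau$ we have $\sum_j|\beta_j|\varrho^j\le b_*<1$ and $|E_m|\varrho^m\le C$. Induction in~\eqref{rec} then gives $|G_m|\varrho^m\le C\Lambda_m$, with $C$ independent of $m$.

This proves (a). Taking $\varrho$ close to $w_c(r_*)$, we can make $e^{-\lambda}$ arbitrarily close to $|q(\tau)|/w_c(r_*)<1$. The third case also shows that, among the $L_j$ with $j\le3n/2$, only $L_n$ has a pole in $D_n$. This pole is simple and lies at $z_n$, which proves (b).

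\step{The residues do not cancel.} Let $\rho_m$ be the residue of $f_m$ at $z_n$. By~\eqref{Lz}, the residue of $L_n$ tends to $b_*\kappa_0/(i\pi)$. Hence $|\rho_n|\ge c\,|q^n\tG_n(w_1)|$ for some $c>0$. For $n<m\le3n/2$,
$$\rho_m=L_m(z_n)\sum_{j=1}^{m-n}\beta_jq^j\rho_{m-j}.$$
For $1\le j\le n/2$, the denominator of $L_{n+j}(z_n)$ in~\eqref{Lz} is $1-(-e^{1/z_n})^j$, and $|j/z_n|\le\pi/2$. So, uniformly in $j$, the number $L_{n+j}(z_n)$ is $b_*+o(1)$ for odd $j$, and $b_*(1-\kappa_0/j)+o(1)$ for even $j$. Since $b_*(1-\kappa_0/2)=-1$, its modulus is at most $1+o(1)$. With~\eqref{num}, we obtain for large $n$
$$\sum_{n<m\le3n/2}|\rho_m|\le\frac13\sum_{n\le m\le3n/2}|\rho_m|.$$
Therefore $|r_n|\ge|\rho_n|/2$.

\step{Positivity at negative $t$.} Let $G_{h,m}=[x^hw^m]G(x,w)$. Then $G_{h,0}=0$, $G_{0,m}=t^m$ for $m\ge1$, and
$$G_{h,m}=\sum_{k=1}^mL_{h,k}\,G_{m-k,h}\qquad(h\ge1).$$
By Lemma~\ref{lem:strip}(i) and induction on $h+m$, we have $(-1)^{h+m}G_{h,m}\ge0$ for $t<0$. In particular $|G_{h,n}|\ge|t|^h|L_{h,n}|$.

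Now fix $t=t(z_n)$, which is real. In the notation of Lemma~\ref{lem:strip}(ii), we have $n\varphi+\psi=\pi$ at $w=w_1$. So no $L_j(w)$ with $j<n$ has a pole in $|w|\le|w_1|$. By~\eqref{rec}, $\tG_n(w)=\sum_hG_{h,n}w^h$ is holomorphic in this disk. At $w=w_1<0$, all its terms have the same sign. Hence for all $h\ge1$ and $1\le k\le n$, using H\"older's inequality,
$$|\tG_n(w_1)|\ge|tw_1|^h|L_{h,n}|\ge|tw_1|^h|L_{h,k}|^{n/k}.$$

Let $\varrho'>w_c(r_*)$. At $t=\tau$, the series $\beta$ has radius $w_c(r_*)$, and $L_{h,k}\to\beta_k$ as $h\to\infty$ by~\eqref{rec}. So we can fix $k$ and $h$ such that $|L_{h,k}|>(\varrho')^{-k}$ near $\tau$. This yields $|r_n|\ge c'(|q|/\varrho')^n$. Assumption (c) follows if $\varrho$ and $\varrho'$ are close enough to $w_c(r_*)$.
\end{proof}

\subsection{The bivariate generating function}
For partial differential equations we are free to choose $u$. We move it to the vicinity of $t^{-2}$, with $t$ small.

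\begin{Proposition}[{\bf General walks, by length and box}]\label{prop:fourb}
The series $P_4(t;u)$ is D-transcendental over the ring generated by $\C[t,u]$ and the partial derivatives of $\Pt(t;u)$.
\end{Proposition}
\begin{proof}
Throughout, $t\ne0$ is small.

\step{Continuation.} For bounded arguments, $G$ is holomorphic and $O(t)$. Note that $wU(x)=tw(1+\beta(x))$. So by~\eqref{E2}, the function $E(w,x)$ is holomorphic in $(t,tw,x)$ and is $O(t)$, for $|tw|\le3$ and $|x|\le4$. Then~\eqref{run} and~\eqref{E1} continue $G(x,w)$ meromorphically to all such points with $w$ regular.

For a large constant $C_0$, consider the connected region
$$|u|\le2|t|^{-2},\qquad|1-tu|\ge1/2,\qquad|1-t^2u|\ge C_0|t|,$$
which contains $u=0$. In this region $U(u)=t(1+O(t^2))/(1-tu)$. Hence $|x_k|\le4$ and $tw_k=t^2u(1+O(t))$, and $u$ and all $w_k$ are regular. So~\eqref{sum} continues $P_4$ to the region. Formula~\eqref{Ptri} does the same for $\Pt$, with $Y=tu/(1-tu)+O(t)$.

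\step{Expansion in $t$.} We now set
$$u=\frac{1-ct}{t^2},\qquad c=v+\frac1v,$$
first for $v$ in a small disk close to $0$ but not containing it. We expand all functions in $t$, and continue their coefficients to the domain
$$\Omega=\{v\in\C\setminus\{0,1\}:\ v+1/v\notin[-3,1]\}.$$
This domain contains the arc $\{e^{i\varphi}:0<\varphi<\pi/3\}$. Since $Y=-1+O(t)$, we have $\Pt\in\Ho(\Omega)((t))$. It is thus enough to show that $P_4$ is D-transcendental over $\Ho(\Omega)((t))$.

We find $U(u)=-t^2+O(t^3)$ and $x_k=(-1)^kt^{2k-2}(1+O(t))$. Also $B(x_k,u)=-1+O(t)$, $A(x_k,u)=O(t)$ and $A(x_1,u)=t+O(t^2)$. Hence all $K_k$ lie in $\Ho(\Omega)[[t]]$, with
$$K_2=-t^4+O(t^5),\qquad K_k=O(t^{3k-2})\quad(k\ge1).$$
By~\eqref{P4} and~\eqref{sum},
$$P_4=R_0+R_1\sum_{k\ge1}K_k\,G(x_k,w_k),$$
where $R_0,R_1\in\Ho(\Omega)((t))$ and $R_1=-4+O(t)$. At $w=w_k$, the right-hand side of~\eqref{U} equals $c-x_k+O(t)$.

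\step{The term $k=1$.} Here $U(w_1)=v_1+O(t)$, where $v_1+1/v_1=c+1$ and $|v_1|<1$. The function $v_1$ is holomorphic in $\Omega$. In~\eqref{run} and~\eqref{E1}, the denominators are $1+v_1^{i+1}+O(t)$ with $i\ge0$. The functions $A$, $tB$ and $t\beta(w_1)$ are holomorphic at $t=0$, and $\gamma(w_1)=v_1^2+O(t)$. So $tG(x_1,w_1)$ is holomorphic near $\{0\}\times\Omega$, and its coefficients have no poles.

\step{The terms $k\ge2$.} Here $U(w_k)=v+O(t)$ lies in $\Ho(\Omega)[[t]]$. For small $v$, the previous argument shows that $tG(x,w_k)$ is holomorphic near $t=x=0$, uniformly in $k$. We may thus expand $G(x_k,w_k)=\sum_mx_k^mG_m(w_k)$. We have
$$tG_0(w_k)=\frac v{1+v^2}+O(t),\qquad tL_m(w_k)=\frac{v(1+v^m)}{1+v^{m+2}}+O(t).$$
By induction, \eqref{rec} gives $\tG_m=tG_{m-1}+O(t)$, and the resulting product telescopes:
$$tG_m(w_k)=\frac{v^{m+1}(1+v)}{(1+v^{m+1})(1+v^{m+2})}+O(t).$$
In $\Omega$, the coefficients of this series in $t$ have poles only at the zeroes of $1+v^{j+2}$ with $j\le m$.

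Let $n+2$ be a power of $2$, and let $\xi\in\Omega$ satisfy $\xi^{n+2}=-1$. A pole at $\xi$ can only come from the terms $K_kx_k^mG_m(w_k)$ with $k\ge2$ and $m\ge n$. Among these, only the term $(k,m)=(2,n)$ attains the least valuation, $2n+3$. Its leading coefficient does have a pole at $\xi$. Hence $\xi$ is a new pole of the coefficient of $t^{2n+3}$ in $P_4$. For large $n$, these points meet every subarc of the above arc, and Lemma~\ref{lem:new} concludes the proof.
\end{proof}

\subsection{Proofs of the two theorems}
In both cases we adjoin the series one at a time, and check that each is D-transcendental over the ring generated by the previous ones and their derivatives.

\begin{proof}[Proof of Theorem~\ref{th:ode}]
Start with $\Pt(t;1)$, using Proposition~\ref{prop:tri}(i). It is meromorphic near $(-1,0]$ by~\cite[Prop.~11]{bm}, so Proposition~\ref{prop:three}(i) allows us to adjoin $P_3(t;1)$. On $[\tau,0]$ we have $|q|<w_c(|t|)$. Hence the series $Z_0$ of Section~\ref{sec:three}, and thus $P_3(t;1)$, are meromorphic near this segment. Proposition~\ref{prop:four} then allows us to adjoin $P_4(t;1)$. The statement for $u>0$ is contained in Propositions~\ref{prop:tri} and~\ref{prop:three}.
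\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pde}]
Start with $\Pt$ (Proposition~\ref{prop:tri}(ii)) and adjoin $P_4$ (Proposition~\ref{prop:fourb}). Both lie in $\C[t][[u]]$, since a box contains finitely many self-avoiding walks. Proposition~\ref{prop:three}(ii) then allows us to adjoin $P_3$.
\end{proof}

\section{Remaining questions}

A common strengthening of our two independence results would be that the series of Theorem~\ref{th:pde} remain algebraically independent at $u=1$. Equivalently, there would be no differential relation among the generating functions of the moments of the box size. We have not proved this. The corresponding statement holds at every transcendental value of $u$, by Theorem~\ref{th:pde}, because our series have rational coefficients. We have also left open the nature of $P_4(t;u)$ at algebraic values $u\ne0,1$.

The walks on the triangular lattice that are only required never to point towards their past have a hexagonal box~\cite{bm}. It would be interesting to find a continuation formula like~\eqref{sum} for them, since Lemmas~\ref{lem:new} and~\ref{lem:res} do not depend on the model.

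\begin{thebibliography}{99}
\bibitem{andrews} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.
\bibitem{bfv} V. Beffara, S. Friedli and Y. Velenik, Scaling limit of the prudent walk, \emph{Electron. Commun. Probab.} 15 (2010), 44--58.
\bibitem{bm} M. Bousquet-M\'elou, Families of prudent self-avoiding walks, \emph{J. Combin. Theory Ser. A} 117 (2010), 313--344. Statements are numbered as in arXiv:0804.4843.
\bibitem{dg} J. C. Dethridge and A. J. Guttmann, Prudent self-avoiding walks, \emph{Entropy} 10 (2008), 309--318.
\bibitem{duchi} E. Duchi, On some classes of prudent walks, in \emph{FPSAC'05}, Taormina, 2005.
\bibitem{hur} A. Hurwitz, Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 6 (1889), 327--332.
\bibitem{kol} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.
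\bibitem{koosis} P. Koosis, \emph{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge University Press, 1998.
\bibitem{pst} N. P\'etr\'elis, R. Sun and N. Torri, Scaling limit of the uniform prudent walk, \emph{Electron. J. Probab.} 22 (2017); arXiv:1702.04915.
\bibitem{prea} P. Pr\'ea, Exterior self-avoiding walks on the square lattice, manuscript, 1997.
\bibitem{rech} A. Rechnitzer, Haruspicy 2: the anisotropic generating function of self-avoiding polygons is not D-finite, \emph{J. Combin. Theory Ser. A} 113 (2006), 520--546.
\bibitem{schw} U. Schwerdtfeger, Exact solution of two classes of prudent polygons, \emph{European J. Combin.} 31 (2010); arXiv:0809.5232.
\bibitem{sokal} A. D. Sokal, An improvement of Watson's theorem on Borel summability, \emph{J. Math. Phys.} 21 (1980), 261--263.
\bibitem{wz} R.-H. Wang and M. X. X. Zhong, Pattern-avoiding permutations and differential transcendence, arXiv:2612.26140, 2026.
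\end{thebibliography}

\end{document}
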